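\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{Convergence of Multi-Block ADMM with Harmonic Dual Steps\\ without Strong Convexity or Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The direct extension of the alternating direction method of multipliers (ADMM) to $N\ge3$ blocks can diverge. A small dual step is known to repair it when an error bound holds. We determine what the dual step can achieve on general convex problems. With the step $1/(16N(k+1))$ at iteration $k$, the method converges on \emph{every} convex problem that has a saddle point and solvable subproblems, for every penalty parameter and every order of the blocks. No constant step has this property, even if it is tuned to the problem: we construct one three-block problem in $\R^8$ on which every constant step and every penalty admit non-convergent orbits arbitrarily near the unique solution. The order $1/k$ is also the largest possible for a nonincreasing schedule that works in all Hilbert spaces. The convergence proof uses a potential resembling that of Du and Hu, with Hardy's inequality taking the place of strong convexity.
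\end{abstract}

\section{Introduction}
We study linearly constrained convex programs with $N$ blocks of variables,
\begin{equation}\label{eq:problem}
\min_{x=(x_1,\dots,x_N)} f(x)=\sum_{i=1}^N f_i(x_i)\quad\text{subject to}\quad Ax=\sum_{i=1}^N A_ix_i=b .
\end{equation}
For a penalty parameter $\beta>0$, the augmented Lagrangian is
\[
L(x,y)=f(x)+\ip{y}{Ax-b}+\tfrac\beta2\norm{Ax-b}^2 .
\]
The most direct way to use the block structure is to minimize $L$ in one block at a time and then update the multiplier. This is multi-block ADMM (Algorithm~\ref{alg}).

\begin{algorithm}[h]
\caption{Multi-Block ADMM}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $x^0\in\operatorname{dom}f$, $y^0$, penalty $\beta>0$, dual steps $\alpha_k>0$
\FOR{$k=0,1,\dots$}
\STATE for $i=1,\dots,N$: \ $x_i^{k+1}\in\argmin_{x_i}L\big((x_1^{k+1},\dots,x_{i-1}^{k+1},x_i,x_{i+1}^k,\dots,x_N^k),y^k\big)$
\STATE $y^{k+1}=y^k+\alpha_k\beta(Ax^{k+1}-b)$
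\ENDFOR
\end{algorithmic}
\end{algorithm}

For $N=2$ and $\alpha_k=1$ this is the classical convergent method \cite{GlM,GaM}. For $N=3$, Chen, He, Ye and Yuan \cite{CHYY} showed that it can diverge, and that no small constant step can be fixed independently of the data. Hong and Luo \cite{HL} proved that a small enough constant step does give convergence when the problem satisfies an error bound. Error bounds hold for polyhedral problems and some related ones, but they fail for general convex programs, including semidefinite programs. These two results leave the following question.

\medskip
\noindent\textbf{Can the dual steps be chosen so that multi-block ADMM converges on every convex problem?}
\medskip

There is a reason to expect so. If $y$ moves slowly, the primal sweeps have time to minimize $L(\cdot,y)$, and the algorithm should imitate the method of multipliers, which converges. Without an error bound, however, the sweeps may converge arbitrarily slowly. Their iterates are not known to stay bounded, and $L(\cdot,y)$ need not have a minimizer. We show that the answer is yes, and we identify how fast the steps must decay.

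\subsection{Our Contributions}
\paragraph{Convergence with Harmonic Dual Steps.}
If $\alpha_k\le 1/(16N(k+1))$ and $\sum_k\alpha_k=\infty$, then the constraint residual tends to zero, the objective tends to its optimal value, and $y^k$ converges to a Lagrange multiplier (Theorem~\ref{thm:main}). We assume only that a saddle point exists and that the subproblems have solutions.

\paragraph{Analysis Technique.}
Du and Hu \cite{DH} analyze the primal-dual gradient method by comparing its slow variable with a ``ghost'' update in which the fast variable responds exactly. Their potential adds the error of the slow variable to the tracking error of the fast one. We share this slow--fast view, and our potential can be read similarly, with $y$ as the slow variable and the method of multipliers as the ghost. In their setting both errors contract linearly, and this absorbs the cross terms. Here neither error contracts. We bound the cross term by the length of the primal path and absorb it over the whole trajectory by Hardy's inequality. The schedule $1/k$ comes from that inequality.

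\paragraph{Extensions to Faster Steps and Coupled Objectives.}
The worst-case rate we obtain for harmonic steps is only $O(1/\log K)$. When the solution set is bounded, a rule computed from the iterates gives $O(\log K/\sqrt K)$ (Theorem~\ref{thm:fast}). The analysis also allows a smooth nonseparable term in the objective (Theorem~\ref{thm:coupled}).

\paragraph{Limits of Larger Steps.}
The convergence theorem of \cite{HL} becomes false if its structural hypotheses are dropped: one fixed problem defeats all constant steps and all penalties (Theorem~\ref{thm:const}). Moreover, a nonincreasing schedule that works for all three-block problems in Hilbert spaces must satisfy $\sum_k\alpha_k=\infty$ and $\alpha_k=O(1/k)$ (Theorem~\ref{thm:sharp}). This matches Theorem~\ref{thm:main} up to the constant in front of $1/k$.

\subsection{Motivating Examples}
\paragraph{Conic Programming.}
The dual of a doubly nonnegative semidefinite program has three natural blocks: an unconstrained vector, a positive semidefinite matrix and an entrywise nonnegative matrix. The direct method often works well on such problems, and its lack of a guarantee motivated the modified scheme of \cite{STY}.

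\paragraph{Matrix Decomposition.}
Splitting a noisy matrix into a low-rank part, a sparse part and a bounded error leads to three blocks, with a nuclear norm, an $\ell_1$ norm and the indicator of a ball \cite{TY}. None of these functions is smooth or strongly convex.

\subsection{Comparison with Previous Results}
\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Paper & Blocks & Additional assumptions & Dual step\\
\midrule
\cite{GlM,GaM} & $2$ & none & $1$\\
\cite{HY,LMZ15} & any & at least $N-1$ strongly convex blocks, small $\beta$ & $1$\\
\cite{LST,CHY} & $3$ & one strongly convex block, small $\beta$ & constant\\
\cite{HL} & any & error bound & small constant\\
\cite{BSUM} & any & error bound & small constant or vanishing\\
\cite{SLY,CLLY} & any & quadratic problem, random order; in expectation & $1$\\
This paper & any & none & harmonic\\
\bottomrule
\end{tabular}
\caption{Conditions under which ADMM with unmodified block updates converges.}\label{tab}
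\end{table}

Table~\ref{tab} lists the main guarantees known to us. The closest are those of Hong and Luo \cite{HL} and Hong et al.\ \cite{BSUM}. They already treat ADMM as inexact dual ascent, with a potential that adds a primal gap to a dual gap, and \cite{BSUM} already allows vanishing steps. Both use an error bound to control the primal gap. Gidel et al.\ \cite{GPL} use a related potential and vanishing dual steps for a Frank--Wolfe method on compact sets. To our knowledge, no earlier result covers Algorithm~\ref{alg} on all convex problems under any choice of steps.

A different line of work changes the algorithm, by a correction step \cite{HTY}, by Jacobi updates with proximal terms \cite{DLPY}, by an extra backward update \cite{STY}, or by perturbing the objective \cite{LMZ16}. Several of these variants have better rates than ours. Our subject is the unmodified sweep.

On the negative side, each example in \cite{CHYY} is a linear system. Such a system satisfies an error bound, so the instance has to change as the step shrinks. Theorem~\ref{thm:const} uses one instance for all steps. Its proof builds a convex function from tangent planes, as in convex interpolation \cite{THG}, at a sequence of shrinking scales. Multiscale counterexamples for other algorithms appear in \cite{BP}.

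\subsection{Paper Organization}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:main} states and proves the main theorem, and Section~\ref{sec:ext} extends it. Section~\ref{sec:limits} states the two negative results, which are proved in the appendix. Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}
The variables $x_i$ and $y$ lie in real Hilbert spaces, and the $A_i$ are bounded linear maps. In finite dimension, weak convergence below is ordinary convergence. Let $f^\star$ be the optimal value of \eqref{eq:problem}. A vector $y^\star$ is a \emph{multiplier} if
\[
f(x)+\ip{y^\star}{Ax-b}\ge f^\star\quad\text{for all }x .
\]
We write $r^k=Ax^k-b$ and use the seminorm $\norm{x}_D=\big(\beta\sum_i\norm{A_ix_i}^2\big)^{1/2}$.

\begin{defn}\label{def:conv}
A run of Algorithm~\ref{alg} \emph{converges} if $\norm{r^k}\to0$, $f(x^k)\to f^\star$, and $y^k$ converges weakly to a multiplier.
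\end{defn}

We need three classical facts.

\begin{fact}[Hardy's inequality \cite{HLP}]\label{fact:hardy}
For nonnegative $\delta_0,\dots,\delta_{K-1}$,
\[
\sum_{k<K}\Big(\frac{\delta_0+\dots+\delta_k}{k+1}\Big)^2\le4\sum_{k<K}\delta_k^2 .
\]
\end{fact}

\begin{fact}[Opial's lemma \cite{BC}]\label{fact:opial}
Let $Y$ be a nonempty subset of a Hilbert space. If $\norm{y^k-y}$ converges for each $y\in Y$, and every weak sequential cluster point of $(y^k)$ lies in $Y$, then $y^k$ converges weakly to a point of $Y$.
\end{fact}

\begin{fact}[Phragm\'en--Lindel\"of \cite{Tit}]\label{fact:pl}
Let $E$ be entire with $|E(z)|\le\exp(2\sqrt{|z|})$. If $E$ is bounded on the two edges of a sector of opening less than $2\pi$, then it is bounded on that sector.
\end{fact}

\section{Convergence of Multi-Block ADMM}\label{sec:main}
We make the following assumptions.

\begin{asmp}\label{as:1}
Each $f_i$ is proper, closed and convex. Problem~\eqref{eq:problem} has a solution $x^\star$ and a multiplier $y^\star$.
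\end{asmp}
\begin{asmp}\label{as:2}
The block subproblems in Algorithm~\ref{alg} have minimizers. Any minimizer may be selected.
\end{asmp}

Define
\[
G(x)=L(x,y^\star)-f^\star,\qquad G_k=G(x^k),\qquad \delta_k=\norm{x^{k+1}-x^k}_D,\qquad R_k=\norm{x^k-x^\star}_D .
\]
The function $G$ is closed and convex, satisfies $G(x)\ge\frac\beta2\norm{Ax-b}^2$, and vanishes exactly on the solution set. Our potential is
\begin{equation}\label{eq:P}
P_k=\tfrac1\beta\norm{y^k-y^\star}^2+L(x^k,y^k)-f^\star=\tfrac1\beta\norm{y^k-y^\star}^2+\ip{y^k-y^\star}{r^k}+G_k .
\end{equation}
Completing the square, first in $r^k$ and then in $y^k-y^\star$, gives
\begin{equation}\label{eq:Plow}
P_k\ge\tfrac1{2\beta}\norm{y^k-y^\star}^2,\qquad P_k\ge G_k-\tfrac\beta4\norm{r^k}^2\ge\tfrac12G_k .
\end{equation}

\begin{thm}\label{thm:main}
Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold, that $\beta>0$, and that
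\[
0<\alpha_k\le\frac1{16N(k+1)},\qquad\sum_k\alpha_k=\infty .
\]
Then Algorithm~\ref{alg} converges from every starting point, and for all $K$,
\begin{equation}\label{eq:energy}
P_K+\frac18\sum_{k<K}\delta_k^2+\sum_{k<K}\alpha_kG_{k+1}\le P_0+\frac{R_0^2}{16}.
\end{equation}
The same holds if the order of the blocks changes arbitrarily from one sweep to the next.
\end{thm}

If the upper bound on $\alpha_k$ holds only for $k\ge k_0$, we still get convergence by restarting the count at $k_0$. Thus $\alpha_k=1/((k+2)\ln(k+2))$ works for all $N$ at once. Since the order is arbitrary, randomly permuted ADMM with these steps converges for every realization of the permutations.

\begin{cor}\label{cor}
In the setting of Theorem~\ref{thm:main}, let $\Gamma=P_0+R_0^2/16$, $\Lambda_K=\sum_{k<K}\alpha_k$ and $\bar x^K=\Lambda_K^{-1}\sum_{k<K}\alpha_kx^{k+1}$. Then
\[
\norm{A\bar x^K-b}\le\frac{\sqrt{8\Gamma/\beta}}{\Lambda_K},\qquad
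|f(\bar x^K)-f^\star|\le\frac{\Gamma+\norm{y^\star}\sqrt{8\Gamma/\beta}}{\Lambda_K}.
\]
If the spaces are finite-dimensional and the solution set is bounded, the distance from $x^k$ to that set tends to zero.
\end{cor}
\begin{proof}
The dual update gives $A\bar x^K-b=(y^K-y^0)/(\beta\Lambda_K)$. By \eqref{eq:Plow} and \eqref{eq:energy}, both $y^0$ and $y^K$ lie within $\sqrt{2\beta\Gamma}$ of $y^\star$. This proves the first bound. The second follows from the first and from
\[
0\le f(\bar x^K)-f^\star+\ip{y^\star}{A\bar x^K-b}\le G(\bar x^K)\le\Gamma/\Lambda_K ,
\]
where the last step is Jensen's inequality. Finally, convergence implies $G_k\to0$. In finite dimension, a closed convex function with a nonempty bounded set of minimizers has bounded sublevel sets \cite[Corollary 8.7.1]{Roc}. So $(x^k)$ is bounded, and $G$ vanishes at each of its cluster points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
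We begin with two properties of a sweep. Estimates of this kind are standard for block coordinate descent; see \cite{BT}.

\begin{lem}\label{lem:sweep}
With $M=N$, for all $k$ and all $x$,
\begin{align}
L(x^{k+1},y^k)&\le L(x^k,y^k)-\tfrac12\delta_k^2,\label{eq:dec}\\
L(x,y^k)&\ge L(x^{k+1},y^k)+\tfrac\beta2\norm{A(x-x^{k+1})}^2-M\delta_k\norm{x-x^{k+1}}_D.\label{eq:approx}
\end{align}
\end{lem}
\begin{proof}
Number the blocks in the order used in this sweep. Write $x^+=x^{k+1}$ and $\Delta=x^+-x^k$. The objective of the $i$th subproblem is a convex function plus $\frac\beta2\norm{A_ix_i}^2$. Minimizing it therefore lowers $L$ by at least $\frac\beta2\norm{A_i\Delta_i}^2$, and summing over $i$ gives \eqref{eq:dec}.

The optimality condition of the $i$th subproblem is
\begin{equation}\label{eq:opt}
-A_i^*\Big(y^k+\beta r^{k+1}-\beta\sum_{l>i}A_l\Delta_l\Big)\in\partial f_i(x_i^+).
\end{equation}
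Adding the corresponding subgradient inequalities and using Cauchy--Schwarz,
\begin{align*}
f(x)-f(x^+)+\ip{y^k+\beta r^{k+1}}{A(x-x^+)}
&\ge\beta\sum_{i<l}\ip{A_l\Delta_l}{A_i(x_i-x_i^+)}\\
&\ge-\beta\sum_l\norm{A_l\Delta_l}\sum_i\norm{A_i(x_i-x_i^+)}\\
&\ge-N\delta_k\norm{x-x^+}_D .
\end{align*}
The left side equals $L(x,y^k)-L(x^+,y^k)-\frac\beta2\norm{A(x-x^+)}^2$.
\end{proof}

From here on we use only that $f$ is closed and convex, that \eqref{eq:dec} and \eqref{eq:approx} hold for some $M\ge1$, and that $\alpha_k\le1/(16M(k+1))$.

\paragraph{Step 1: Comparing the Multiplier with a Ghost Update.}
The ghost update replaces the sweep by a joint minimization of $L(\cdot,y^k)$ and then takes the same dual step. For the ghost, \eqref{eq:approx} holds without its last term, and the distance to $y^\star$ cannot increase. The next proposition shows that the real update obeys the ghost's inequality up to one error term. We test \eqref{eq:approx} at $x^\star$, so the joint minimizer does not have to exist.

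\begin{prop}\label{prop:slow}
For every $k$,
\[
\tfrac1\beta\norm{y^{k+1}-y^\star}^2\le\tfrac1\beta\norm{y^k-y^\star}^2-2\alpha_kG_{k+1}-\alpha_k(1-\alpha_k)\beta\norm{r^{k+1}}^2+2M\alpha_k\delta_kR_{k+1}.
\]
\end{prop}
\begin{proof}
We have $L(x^\star,y^k)=f^\star$ and $L(x^{k+1},y^k)=f^\star+G_{k+1}+\ip{y^k-y^\star}{r^{k+1}}$. So \eqref{eq:approx} with $x=x^\star$ gives
\[
\ip{y^k-y^\star}{r^{k+1}}\le-G_{k+1}-\tfrac\beta2\norm{r^{k+1}}^2+M\delta_kR_{k+1}.
\]
Substitute this into the expansion of $\norm{y^k-y^\star+\alpha_k\beta r^{k+1}}^2$.
\end{proof}

\paragraph{Step 2: Adding the Tracking Error.}
Let $d(y)=\inf_xL(x,y)$ be the value that the ghost attains. The potential splits as
\[
P_k=\Big[\tfrac1\beta\norm{y^k-y^\star}^2-\big(f^\star-d(y^k)\big)\Big]+\Big[L(x^k,y^k)-d(y^k)\Big].
\]
Since $0\le f^\star-d(y)\le\frac1{2\beta}\norm{y-y^\star}^2$, the first bracket is within a factor of two of $\frac1\beta\norm{y^k-y^\star}^2$. The second is the error with which $x^k$ tracks the ghost. These resemble the two parts of the potential in \cite{DH}, with tracking now measured in function value. The terms $d(y^k)$ cancel, so it suffices to follow $L(x^k,y^k)$.

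\begin{prop}\label{prop:fast}
For every $k$,
\begin{equation}\label{eq:Lstep}
L(x^{k+1},y^{k+1})\le L(x^k,y^k)-\tfrac12\delta_k^2+\alpha_k\beta\norm{r^{k+1}}^2 .
\end{equation}
If $\alpha_k\le\frac12$, then
\begin{equation}\label{eq:Pstep}
P_{k+1}\le P_k-\tfrac12\delta_k^2-\alpha_kG_{k+1}+2M\alpha_k\delta_kR_{k+1}.
\end{equation}
\end{prop}
\begin{proof}
The dual step raises $L$ by exactly $\alpha_k\beta\norm{r^{k+1}}^2$, so \eqref{eq:Lstep} follows from \eqref{eq:dec}. Add \eqref{eq:Lstep} to Proposition~\ref{prop:slow}. The residual terms combine to $\alpha_k^2\beta\norm{r^{k+1}}^2\le2\alpha_k^2G_{k+1}\le\alpha_kG_{k+1}$.
\end{proof}

\paragraph{Step 3: Absorbing the Cross Term.}
We have no uniform bound on $R_{k+1}$, but the triangle inequality gives
\[
R_{k+1}\le R_0+\delta_0+\dots+\delta_k .
\]
Put $V_K=(\sum_{k<K}\delta_k^2)^{1/2}$. By Minkowski's inequality, Fact~\ref{fact:hardy} and $\pi/\sqrt6<4/3$,
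\[
\Big(\sum_{k<K}\frac{R_{k+1}^2}{(k+1)^2}\Big)^{1/2}\le\tfrac43R_0+2V_K .
\]
Cauchy--Schwarz and $2M\alpha_k\le1/(8(k+1))$ now give
\begin{equation}\label{eq:cross}
\sum_{k<K}2M\alpha_k\delta_kR_{k+1}\le\tfrac14V_K^2+\tfrac16R_0V_K\le\tfrac38V_K^2+\tfrac1{16}R_0^2 .
\end{equation}
Summing \eqref{eq:Pstep} and using \eqref{eq:cross} proves \eqref{eq:energy}. In particular $V_K$ is bounded, and then \eqref{eq:cross} shows that $\sum_k\alpha_k\delta_kR_{k+1}<\infty$.

\paragraph{Step 4: Passing to the Last Iterate.}
So far we only know that $G_k$ is small on average. To reach every iterate, we compare $x^k$ with an earlier iterate at which the sweep was almost stationary.

\begin{prop}\label{prop:last}
Suppose that $\alpha_k\le\frac12$, $\sum_k\alpha_k=\infty$ and $\sum_k\alpha_k\delta_kR_{k+1}<\infty$. Suppose also that there are indices $j=j(k)<k$ such that, as $k\to\infty$,
\begin{equation}\label{eq:j}
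j\to\infty,\qquad\delta_j(1+R_{j+1}+R_k)\to0,\qquad\sum_{l=j}^{k-1}\alpha_l=O(1).
\end{equation}
Then the run converges.
\end{prop}
\begin{proof}
By \eqref{eq:Pstep} and \eqref{eq:Plow}, the sequences $y^k$, $G_k$ and $r^k$ are bounded. Also $\sum_k\alpha_kG_{k+1}<\infty$, and hence $\sum_k\alpha_k\norm{r^{k+1}}^2<\infty$.

\emph{Values of $L$.} The sequence $L(x^k,y^k)-f^\star=G_k+\ip{y^k-y^\star}{r^k}$ is bounded. By \eqref{eq:Lstep} its increases are summable, so it has a limit. Since $\sum_k\alpha_k=\infty$, there is a subsequence along which $G_k\to0$, and then $r^k\to0$ along it too. The limit is therefore zero. Thus $L(x^k,y^k)\to f^\star$, and also
\[
L(x^{k+1},y^k)=L(x^{k+1},y^{k+1})-\alpha_k\beta\norm{r^{k+1}}^2\to f^\star .
\]

\emph{Residuals.} Apply \eqref{eq:approx} at time $j$ with $x=x^\star$:
\[
\tfrac\beta2\norm{r^{j+1}}^2\le f^\star-L(x^{j+1},y^j)+M\delta_jR_{j+1}\to0 .
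\]
By Cauchy--Schwarz and \eqref{eq:j},
\[
\norm{y^k-y^j}^2\le\beta^2\Big(\sum_{l=j}^{k-1}\alpha_l\Big)\Big(\sum_{l\ge j}\alpha_l\norm{r^{l+1}}^2\Big)\to0 .
\]
Hence $L(x^k,y^j)=L(x^k,y^k)+\ip{y^j-y^k}{r^k}\to f^\star$. Now apply \eqref{eq:approx} at time $j$ with $x=x^k$:
\[
\tfrac\beta2\norm{r^k-r^{j+1}}^2\le L(x^k,y^j)-L(x^{j+1},y^j)+M\delta_j(R_k+R_{j+1})\to0 .
\]
So $r^k\to0$, and $f(x^k)=L(x^k,y^k)-\ip{y^k}{r^k}-\frac\beta2\norm{r^k}^2\to f^\star$.

\emph{Multipliers.} Let $\bar y$ be the weak limit of a subsequence of $y^k$. Then $y^{j(k)}$ has the same weak limit along that subsequence. For fixed $x\in\operatorname{dom}f$, passing to the limit in \eqref{eq:approx} at time $j$ gives $L(x,\bar y)\ge f^\star$. Apply this at $x^\star+t(x-x^\star)$, use the convexity of $f$, divide by $t$ and let $t\downarrow0$. The result is $f(x)+\ip{\bar y}{Ax-b}\ge f^\star$, so $\bar y$ is a multiplier.

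Proposition~\ref{prop:slow} holds with any multiplier $y'$ in place of $y^\star$, and its error term is summable. So $\norm{y^k-y'}$ converges for every multiplier $y'$. Fact~\ref{fact:opial} completes the proof.
\end{proof}

It remains to find the indices. For $k\ge2$, let $j(k)$ minimize $\delta_l$ over $\lfloor k/2\rfloor\le l<k$. Then
\[
\delta_j^2\le\frac2k\sum_{l\ge\lfloor k/2\rfloor}\delta_l^2=o(1/k),\qquad
R_l\le R_0+\sqrt l\,V_l=O(\sqrt k)\quad(l\le k).
\]
Moreover $\sum_{l=j}^{k-1}\alpha_l\le1$. So \eqref{eq:j} holds, and Theorem~\ref{thm:main} follows. \qed

\section{Extensions to Faster Steps and Coupled Objectives}\label{sec:ext}
Harmonic steps guard against primal iterates that wander far away. If the solution set is bounded, we can instead measure how far they have moved and take much larger steps. The following rule needs no problem constants.

\begin{thm}\label{thm:fast}
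Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold, the spaces are finite-dimensional, and the solution set is bounded. After each sweep, set
\[
\alpha_k=\frac{1}{2\sqrt{k+1}\,\ln(k+3)\,\big(1+\norm{x^{k+1}-x^0}_D\big)} .
\]
Then Algorithm~\ref{alg} converges, and the averages $\bar x^K$ of Corollary~\ref{cor} satisfy
\[
\norm{A\bar x^K-b}+|f(\bar x^K)-f^\star|=O\big(\log K/\sqrt K\big),
\]
with a constant that depends on the problem, on $\beta$ and on the starting point.
\end{thm}
\begin{proof}
We have $\alpha_k\le\frac12$. Since $R_{k+1}\le R_0+\norm{x^{k+1}-x^0}_D$,
\[
\alpha_kR_{k+1}\le\frac{1+R_0}{2\sqrt{k+1}\,\ln(k+3)},
\]
which is square summable. Insert $2M\alpha_k\delta_kR_{k+1}\le\frac14\delta_k^2+4M^2\alpha_k^2R_{k+1}^2$ into \eqref{eq:Pstep} and sum:
\[
P_K+\frac14\sum_{k<K}\delta_k^2+\sum_{k<K}\alpha_kG_{k+1}\le\Gamma':=P_0+4M^2\sum_k\alpha_k^2R_{k+1}^2<\infty .
\]
By \eqref{eq:Plow}, $G_k$ is bounded. The sublevel sets of $G$ are bounded, so $(x^k)$ is bounded, and therefore $\Lambda_K=\Omega(\sqrt K/\log K)$. The proof of Corollary~\ref{cor}, with $\Gamma'$ in place of $\Gamma$, gives the rate. Finally, $\sum_k\alpha_k\delta_kR_{k+1}<\infty$ by Cauchy--Schwarz, and Proposition~\ref{prop:last} applies with $j=k-1$.
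\end{proof}

Next we allow the blocks to interact in the objective. Quadratic interactions were treated in \cite{CLLY}, and structured smooth ones, under an error bound, in \cite{BSUM}.

\begin{thm}\label{thm:coupled}
Let $f(x)=h(x)+\sum_if_i(x_i)$, where $h$ is convex with an $L_h$-Lipschitz gradient. Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold, and that $\beta\norm{A_ix_i}^2\ge\mu\norm{x_i}^2$ for some $\mu>0$ and all $i$ and $x_i$. Then Theorem~\ref{thm:main} holds with $N$ replaced by $M=N+\sqrt N L_h/\mu$ in the bound on $\alpha_k$, and Theorem~\ref{thm:fast} holds as stated. In particular, the schedule $\alpha_k=1/((k+2)\ln(k+2))$ gives convergence.
\end{thm}
\begin{proof}
It suffices to prove Lemma~\ref{lem:sweep} with this $M$. The proof of \eqref{eq:dec} is unchanged. Let $z^i$ be the primal point just after block $i$ is updated, so that $\norm{z^i-x^+}\le\norm{\Delta}$. The left side of \eqref{eq:opt} gains the term $-\nabla_ih(z^i)$. Using $h(x)\ge h(x^+)+\ip{\nabla h(x^+)}{x-x^+}$, the lower bound in the proof of the lemma gains the term
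\[
\sum_i\ip{\nabla_ih(x^+)-\nabla_ih(z^i)}{x_i-x_i^+}\ge-\sqrt NL_h\norm{\Delta}\norm{x-x^+}\ge-\frac{\sqrt NL_h}{\mu}\,\delta_k\norm{x-x^+}_D .\qedhere
\]
\end{proof}

\section{Limits of Larger Steps}\label{sec:limits}
Our first negative result shows that vanishing steps cannot be replaced by a constant step, however carefully it is chosen for the problem at hand.

\begin{thm}\label{thm:const}
There is a three-block problem in $\R^4\times\R^2\times\R^2$ with the following properties.
\begin{enumerate}
\item[(i)] The function $f_1$ is convex and $1$-Lipschitz, $f_2=f_3=0$, and each $A_i$ has full column rank. The unique solution is $x^\star=0$, and $y^\star=0$ is a multiplier.
\item[(ii)] For every $\alpha>0$ and $\beta>0$, every neighborhood of $(x^\star,y^\star)$ contains a starting point from which Algorithm~\ref{alg} with $\alpha_k\equiv\alpha$ has a constant positive residual norm $\norm{r^k}$.
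\end{enumerate}
\end{thm}

The second shows that a schedule fixed in advance cannot decay more slowly than $1/k$.

\begin{thm}\label{thm:sharp}
Let $\beta=1$ and let $\alpha_k\in(0,1]$ be nonincreasing. Suppose that Algorithm~\ref{alg} converges from every starting point on every three-block problem in Hilbert spaces that satisfies Assumptions~\ref{as:1} and~\ref{as:2}. Then
\[
\sum_k\alpha_k=\infty\qquad\text{and}\qquad\sup_k\,(k+1)\alpha_k<\infty .
\]
If the second condition fails, then $\sup_k\norm{y^k}/\norm{y^0}$ is arbitrarily large already on nonsingular $3\times3$ systems $Ax=0$ started from $x^0=0$.
\end{thm}

The last statement shows that, even in dimension three, no estimate of the form \eqref{eq:energy} can hold for a schedule such as $\alpha_k=(k+1)^{-p}$ with $p<1$.

\section{Conclusion}\label{sec:con}
Multi-block ADMM converges on all convex problems with a saddle point and solvable subproblems when its dual steps are harmonic. Constant steps do not suffice, and in Hilbert spaces no nonincreasing schedule of larger order does.

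We leave three points open. We have not found the best constant in front of $1/k$. For steps that vanish more slowly than $1/k$, our divergent instance is infinite-dimensional, and in finite dimension we prove only unbounded amplification. Finally, the function in Theorem~\ref{thm:const} is built from infinitely many scales, so a small constant step might still suffice for each semidefinite program.

\begin{thebibliography}{99}\small
\bibitem{BC} H. H. Bauschke and P. L. Combettes. \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}. Springer, 2nd ed., 2017.
\bibitem{BT} A. Beck and L. Tetruashvili. On the convergence of block coordinate descent type methods. \emph{SIAM J. Optim.}, 2013.
\bibitem{BP} J. Bolte and E. Pauwels. Curiosities and counterexamples in smooth convex optimization. \emph{Math. Program.}, 2022.
\bibitem{CHY} X. Cai, D. Han and X. Yuan. On the convergence of the direct extension of ADMM for three-block separable convex minimization models with one strongly convex function. \emph{Comput. Optim. Appl.}, 2017.
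\bibitem{CHYY} C. Chen, B. He, Y. Ye and X. Yuan. The direct extension of ADMM for multi-block convex minimization problems is not necessarily convergent. \emph{Math. Program.}, 2016.
\bibitem{CLLY} C. Chen, M. Li, X. Liu and Y. Ye. Extended ADMM and BCD for nonseparable convex minimization models with quadratic coupling terms: convergence analysis and insights. \emph{Math. Program.}, 2019.
\bibitem{DLPY} W. Deng, M.-J. Lai, Z. Peng and W. Yin. Parallel multi-block ADMM with $o(1/k)$ convergence. \emph{J. Sci. Comput.}, 2017.
\bibitem{DH} S. S. Du and W. Hu. Linear convergence of the primal-dual gradient method for convex-concave saddle point problems without strong convexity. \emph{AISTATS}, 2019. arXiv:1802.01504.
\bibitem{GaM} D. Gabay and B. Mercier. A dual algorithm for the solution of nonlinear variational problems via finite element approximation. \emph{Comput. Math. Appl.}, 1976.
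\bibitem{GPL} G. Gidel, F. Pedregosa and S. Lacoste-Julien. Frank--Wolfe splitting via augmented Lagrangian method. \emph{AISTATS}, 2018.
\bibitem{GlM} R. Glowinski and A. Marroco. Sur l'approximation, par \'el\'ements finis d'ordre un, et la r\'esolution, par p\'enalisation-dualit\'e, d'une classe de probl\`emes de Dirichlet non lin\'eaires. \emph{RAIRO}, 1975.
\bibitem{HY} D. Han and X. Yuan. A note on the alternating direction method of multipliers. \emph{J. Optim. Theory Appl.}, 2012.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya. \emph{Inequalities}. Cambridge University Press, 2nd ed., 1952.
\bibitem{HTY} B. He, M. Tao and X. Yuan. Alternating direction method with Gaussian back substitution for separable convex programming. \emph{SIAM J. Optim.}, 2012.
\bibitem{BSUM} M. Hong, T.-H. Chang, X. Wang, M. Razaviyayn, S. Ma and Z.-Q. Luo. A block successive upper-bound minimization method of multipliers for linearly constrained convex optimization. \emph{Math. Oper. Res.}, 2020.
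\bibitem{HL} M. Hong and Z.-Q. Luo. On the linear convergence of the alternating direction method of multipliers. \emph{Math. Program.}, 2017.
\bibitem{LST} M. Li, D. Sun and K.-C. Toh. A convergent 3-block semi-proximal ADMM for convex minimization problems with one strongly convex block. \emph{Asia-Pac. J. Oper. Res.}, 2015.
\bibitem{LMZ15} T. Lin, S. Ma and S. Zhang. On the sublinear convergence rate of multi-block ADMM. \emph{J. Oper. Res. Soc. China}, 2015.
\bibitem{LMZ16} T. Lin, S. Ma and S. Zhang. Iteration complexity analysis of multi-block ADMM for a family of convex minimization without strong convexity. \emph{J. Sci. Comput.}, 2016.
\bibitem{Roc} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{STY} D. Sun, K.-C. Toh and L. Yang. A convergent 3-block semiproximal alternating direction method of multipliers for conic programming with 4-type constraints. \emph{SIAM J. Optim.}, 2015.
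\bibitem{SLY} R. Sun, Z.-Q. Luo and Y. Ye. On the efficiency of random permutation for ADMM and coordinate descent. \emph{Math. Oper. Res.}, 2020.
\bibitem{TY} M. Tao and X. Yuan. Recovering low-rank and sparse components of matrices from incomplete and noisy observations. \emph{SIAM J. Optim.}, 2011.
\bibitem{THG} A. B. Taylor, J. M. Hendrickx and F. Glineur. Smooth strongly convex interpolation and exact worst-case performance of first-order methods. \emph{Math. Program.}, 2017.
\bibitem{Tit} E. C. Titchmarsh. \emph{The Theory of Functions}. Oxford University Press, 2nd ed., 1939.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Theorem~\ref{thm:const}}
Identify $\R^2$ with $\C$, with inner product $\operatorname{Re}(\bar pq)$. The blocks are $x_1=(u,s)\in\C^2$ and $x_2,x_3\in\C$. Define vectors in $\C^2$ by
\[
a_2=(1,0),\qquad a_3=(-\ii,1),\qquad a_1=-a_2-a_3 .
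\]
Then $a_2^*a_3=-\ii$ and $a_1^*a_1=3$. The problem is
\[
\min f_1(u,s)\quad\text{subject to}\quad a_1u+a_2x_2+a_3x_3=0,\quad s=0 .
\]
Each $A_i$ is injective, so the conditions \eqref{eq:opt} determine the iterates uniquely. We construct the orbits first and $f_1$ afterwards.

\paragraph{Step 1: Rotating Orbits.}
Fix $\alpha,\beta>0$ and a small $\omega>0$. Put
\[
\zeta=e^{\ii\omega},\qquad\theta=1-\zeta^{-1},\qquad\varphi=1+\frac{\alpha}{\zeta-1},\qquad\varepsilon=\frac\theta\varphi .
\]
For a point $x$ with residual $r=Ax$, consider the sequence
\begin{equation}\label{eq:orbit}
x^k=\zeta^kx,\qquad y^k=\zeta^k\alpha\beta r/\theta .
\end{equation}
It obeys the dual update. It also satisfies $y^k+\beta r^{k+1}=\zeta^{k+1}\beta\varphi r$ and $x^{k+1}-x^k=\zeta^{k+1}\theta x$.

Given $(u,s)$, choose
\[
x_3=\frac u{1+\varepsilon},\qquad x_2=u-2\ii\varepsilon x_3 .
\]
Then $r=(\rho,s)$, where $\rho=a_2(x_2-u)+a_3(x_3-u)=-\varepsilon x_3(\ii,1)$. Hence
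\[
a_3^*\rho=0,\qquad\varphi\,a_2^*\rho=-\ii\theta x_3=\theta\,a_2^*a_3x_3 .
\]
These are the conditions \eqref{eq:opt} for blocks 3 and 2. For block 1, we use $a_1^*\rho=\ii\varepsilon x_3$ and $a_2x_2+a_3x_3=\rho-a_1u$ to get
\[
-a_1^*\big(\varphi\rho-\theta(\rho-a_1u)\big)=\gamma u,\qquad\gamma:=-\theta\Big(3+\ii\,\frac{1-\varepsilon}{1+\varepsilon}\Big).
\]
So \eqref{eq:orbit} is a run of the algorithm provided that
\begin{equation}\label{eq:need}
\zeta^k(\beta\gamma u,\,-\beta\varphi s)\in\partial f_1\big(\zeta^k(u,s)\big)\quad\text{for all }k .
\end{equation}

\paragraph{Step 2: One Function for a Compact Set of Parameters.}
Fix an integer $j\ge1$ and let $\alpha,\beta\in[1/j,j]$. We have $\varphi=1-\frac\alpha2-\frac{\ii\alpha}2\cot\frac\omega2$. Uniformly in $\alpha$, as $\omega\to0$,
\[
\varepsilon=O(\omega^2),\qquad\gamma=(1-3\ii)\omega+O(\omega^2),\qquad
S(\alpha,\omega):=\frac{\operatorname{Im}\gamma}{\operatorname{Im}\varphi}=\frac{3\omega^2}{\alpha}\big(1+O(\omega)\big).
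\]
The number $\kappa(\alpha,\omega):=\gamma-S\varphi$ is real and equals $\omega+O(\omega^2)$. Choose $\omega_j>0$ so small that, for $0<\omega\le\omega_j$, all these quantities are continuous in $\omega$ and
\[
2\omega^2/\alpha\le S\le4\omega^2/\alpha,\qquad\omega/2\le\kappa\le2\omega .
\]
Set $\sigma_j=\omega_j/\sqrt j$. By the intermediate value theorem, for each $\alpha\in[1/j,j]$ we can select $\omega\in(0,\omega_j]$ with $S(\alpha,\omega)=\sigma_j^2$. This $\omega$ is at least $\sigma_j/(2\sqrt j)$.

Define the convex function $\psi_j(u,s)=|u|^4/4$ if $s=\sigma_ju$, and $\psi_j=+\infty$ otherwise. Its subgradients at $(u,\sigma_ju)$ are the vectors $(|u|^2u-\sigma_jv,\,v)$ with $v\in\C$. Take any $u$ with $|u|^2=\beta\kappa$, and take $v=-\beta\varphi\sigma_ju$. Since $\kappa+\sigma_j^2\varphi=\gamma$,
\[
g:=(\beta\gamma u,\,-\beta\varphi\sigma_ju)\in\partial\psi_j(z),\qquad z:=(u,\sigma_ju).
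\]
Let $Z_j$ be the set of all these pairs $(z,g)$, as $(\alpha,\beta)$ ranges over $[1/j,j]^2$ and $u$ ranges over its circle.

The selected $\omega$ is bounded away from zero. So there are constants $B_j\ge1$ and $c_j\in(0,1]$ such that every pair $(z,g)=(z,(g_u,g_s))\in Z_j$ satisfies
\[
\norm z\le B_j,\qquad\norm g\le B_j,\qquad\psi_j(z)\ge2c_j,\qquad|g_u|\ge c_j ,
\]
and the corresponding starting point $(x^0,y^0)$ in \eqref{eq:orbit} has norm at most $B_j$.

\paragraph{Step 3: Gluing the Scales.}
Choose $t_1,t_2,\dots>0$ successively, so small that
\begin{equation}\label{eq:scales}
t_jB_j^2\le c_j/j,\qquad t_jB_jB_l\le t_lc_l\quad\text{for all }l<j .
\end{equation}
For $(z,g)\in Z_j$, define the affine function
\[
\ell_{j,z,g}(w)=t_j^2\big(\psi_j(z)-c_j\big)+t_j\ip{g}{w-t_jz}.
\]
Let $f_1$ be the supremum of the zero function and all the $\ell_{j,z,g}$. The subgradient inequality at the origin gives $\psi_j(z)\le\ip gz$, so
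\begin{equation}\label{eq:ell}
\ell_{j,z,g}(w)\le-t_j^2c_j+t_jB_j\norm w .
\end{equation}
As $t_jB_j\le1$, the function $f_1$ is convex, $1$-Lipschitz and nonnegative, with $f_1(0)=0$. Thus $0$ is a solution and $0$ is a multiplier.

A feasible point has $s=0$ and $x_2=x_3=u$. If $u\ne0$, take $j>1/|u|$. Since $Z_j$ is invariant under rotation, it contains a pair whose $g_u$ is a positive multiple of $u$. For that pair,
\[
f_1(u,0)\ge t_jc_j|u|-t_j^2B_j^2\ge t_jc_j\big(|u|-1/j\big)>0 .
\]
So the solution is unique, which proves (i).

We claim that $\ell_{j,z,g}$ attains the supremum at $t_jz$. Its value there is $t_j^2(\psi_j(z)-c_j)\ge t_j^2c_j>0$. We compare it with the other affine functions at that point.
\begin{itemize}
\item Those with the same index $j$ are no larger, by the subgradient inequality for $\psi_j$.
\item Those with index $l<j$ are at most $-t_l^2c_l+t_lt_jB_lB_j\le0$, by \eqref{eq:ell} and \eqref{eq:scales}.
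\item Those with index $l>j$ are at most $t_lt_jB_lB_j\le t_j^2c_j$, by the same two inequalities.
\end{itemize}
Hence $t_jg\in\partial f_1(t_jz)$ for all $(z,g)\in Z_j$.

Now fix $\alpha,\beta>0$, and take any $j$ with $\alpha,\beta\in[1/j,j]$. Multiply the orbit from Step 2 by $t_j$. The equations of Step 1 are linear, and \eqref{eq:need} holds by the claim, so the scaled orbit is a run of the algorithm. Its residual has constant norm, which is positive because $s\ne0$. Its starting point has norm at most $t_jB_j\le1/j$, and $j$ can be arbitrarily large. This proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
For the first condition, minimize $\frac12\norm x^2$ over $\R^3$ subject to $x=0$. The iteration gives $y^{k+1}=(1-\alpha_k/2)y^k$, and the only multiplier is $0$. So convergence requires $\sum_k\alpha_k=\infty$.

From now on assume that $\sup_k(k+1)\alpha_k=\infty$.

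\paragraph{Step 1: Reduction to a Scalar Recursion.}
As in \cite{CHYY}, we use linear systems with nearly parallel columns. Let
\[
W=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad W_0=\begin{pmatrix}2&0\\1&2\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad B=W^{1/2}.
\]
For $\sigma\in(0,1]$, take scalar blocks, $f=0$, and the constraints
\[
x_1+x_2+x_3=0,\qquad\sigma Bv=0,\qquad\text{where }v=(x_1,x_2)^\top .
\]
Start from $x^0=0$ and $y^0=(0,\eta^0)$ with $\eta^0\in\R^2$. The update of $x_3$ makes the first residual equal to minus the first multiplier, so both stay zero. The conditions \eqref{eq:opt} for blocks 1 and 2, and the dual update, become
\[
(Q+\sigma^2W_0)(v^{k+1}-v^k)=-\sigma B(\eta^k+\sigma Bv^k),\qquad\eta^{k+1}=\eta^k+\alpha_k\sigma Bv^{k+1}.
\]
Put $H_\sigma=B(Q+\sigma^2W_0)^{-1}B$. The matrix $H_0$ is similar to $Q^{-1}W$, which has trace $3$ and determinant $3$. So $H_\sigma$ has an eigenvalue $\lambda_\sigma$ that tends to $\lambda=\sqrt3\,e^{\ii\pi/6}$ as $\sigma\to0$.

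Complexify the recursion, and let $q$ be an eigenvector for $\lambda_\sigma$. With $w=\sigma^2\lambda_\sigma$, the solution starting from $\eta^0=q$ is $\eta^k=\eta_kq$, $Bv^k=-\sigma\lambda_\sigma p_kq$, where
\[
p_{k+1}=(1-w)p_k+\eta_k,\qquad\eta_{k+1}=\eta_k-\alpha_kwp_{k+1},\qquad p_0=0,\quad\eta_0=1 .
\]
Thus the real linear map $y^0\mapsto y^k$ has norm at least $|\eta_k(w)|$. Eliminating $p$ shows that the $\eta_k$ are real polynomials in $w$ with
\begin{equation}\label{eq:volterra}
\eta_k(w)=1-w\sum_{l<k}\alpha_l\sum_{i\le l}(1-w)^{l-i}\eta_i(w).
\end{equation}

\paragraph{Step 2: A Scaling Limit.}
There are infinitely many $K$ for which $m_K:=K\alpha_{K-1}$ equals $\max_{l<K}(l+1)\alpha_l$, and $m_K\to\infty$ along them. Fix such a $K$, and put $\tau=m_K|w|(1+|w|)^K$. We claim that
\[
|\eta_k(w)|\le\sum_{n\ge0}\binom kn\frac{\tau^n}{n!}\qquad(k\le K).
\]
This follows from \eqref{eq:volterra} by induction on $k$, using $\alpha_l\le m_K/(l+1)$ and the identity
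\[
\sum_{l<k}\frac1{l+1}\sum_{i\le l}\binom in=\sum_{l<k}\frac1{n+1}\binom ln=\frac1{n+1}\binom k{n+1}.
\]
In particular, $|\eta_K(w)|\le\sum_n(K\tau)^n/(n!)^2\le\exp(2\sqrt{K\tau})$.

Define $E_K(z)=\eta_K\big(z/(Km_K)\big)$. The bound just proved gives
\[
|E_K(z)|\le\exp\Big(2\sqrt{|z|\,e^{|z|/m_K}}\Big).
\]
Since the steps are nonincreasing,
\[
E_K'(0)=-\frac1{Km_K}\sum_{l<K}(l+1)\alpha_l\le-\frac12 .
\]
By Montel's theorem, a subsequence of $E_K$ converges locally uniformly to an entire function $E$. This function is nonconstant, is real on the real axis, and satisfies $|E(z)|\le\exp(2\sqrt{|z|})$.

\paragraph{Step 3: Unbounded Amplification.}
Suppose that $E$ were bounded on the ray $\arg z=\pi/6$. By conjugation it would be bounded on the ray $\arg z=-\pi/6$ too. Fact~\ref{fact:pl}, applied to the two sectors between these rays, would make $E$ bounded on $\C$. This contradicts Liouville's theorem.

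So for each $n$ there is $t>0$ with $|E(t\lambda)|>n$. Take $\sigma^2=t/(Km_K)$, which tends to zero along the subsequence. Then
\[
\eta_K(\sigma^2\lambda_\sigma)=E_K(t\lambda_\sigma)\to E(t\lambda).
\]
Hence there are $\sigma_n\in(0,1]$ and $K_n$ for which the map $y^0\mapsto y^{K_n}$ has norm greater than $n$. This proves the last statement of the theorem.

Finally, take the $\ell^2$ direct sum of the systems with parameters $\sigma_1,\sigma_2,\dots$. Its three operators $A_i$ are bounded and bounded below, and $(0,0)$ is a saddle point, so Assumptions~\ref{as:1} and~\ref{as:2} hold. With $x^0=0$, the maps $y^0\mapsto y^k$ are bounded linear operators whose norms are unbounded in $k$. By the uniform boundedness principle, there is a $y^0$ with $\sup_k\norm{y^k}=\infty$. That run does not converge. \qed

\end{document}
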